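# Lund multiplicity at N³DL accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the average Lund multiplicity in $Z\to q\bar q$ and $H\to gg$ decays at N³DL accuracy with full colour, one order beyond the best available result. The observable is reduced to three quantities that obey a linear evolution equation, plus a functional that describes clustering. The N³DL function is obtained in closed form up to four numbers. We express these as convergent integrals over tree-level matrix elements, but do not evaluate them. The same equation resums the running of the coupling to all orders. For $\alpha_sL\sim1$ it gives the Lund and Cambridge multiplicities at N³LL accuracy, including their normalisation, with no unevaluated constant.

## 1 Introduction

Counting subjets above a transverse-momentum cut is an infrared-and-collinear safe way to probe every generation of a QCD cascade. With $L=\ln(Q/k_{\rm cut})$ and $\alpha_s=\alpha_s(Q)$, the average count has the expansion

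$$
\langle N\rangle=2\left[h_1+\alpha_s^{1/2}h_2+\alpha_sh_3+\alpha_s^{3/2}h_4+\dots\right],\tag{1.1}
$$

where each $h_k$ depends on $\alpha_sL^2$. The function $h_{k+1}$ collects the terms $\alpha_s^nL^{2n-k}$ and defines (next-to)$^k$-double logarithmic, or N$^k$DL, accuracy.

The first two functions have long been known for the Durham [2] and Cambridge [3] algorithms. Medves, Soto-Ontoso and Soyez [1] introduced the Lund multiplicity and obtained $h_3$ for it and for the Cambridge multiplicity. Their result was extended to jets at hadron colliders [4]. The observable has since been measured [5] and used to test parton showers [6, 7]. To our knowledge, NNDL remains the highest order available.

Ref. [1] also noted that running-coupling terms spoil Eq. (1.1) once $\alpha_s^{3/2}L^2\sim1$, and left a controlled treatment open. The appropriate expansion is

$$
\ln\langle N\rangle=\alpha_s^{-1/2}g_1+g_2+\alpha_s^{1/2}g_3+\alpha_sg_4+\dots,\tag{1.2}
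$$

with each $g_k$ a function of $\alpha_sL$. Truncation after $g_{k+1}$ defines N$^k$LL accuracy. The generating-functional solution of Ref. [2] contains $g_1$ and $g_2$.

There has been recent progress on the related hadron multiplicity. Chang, Chen, Simmons-Duffin and Zhu [8] showed that its growth follows from the mixing of two DGLAP operators with a BFKL operator. Wang renormalised this system at two loops [9] and obtained the growth rate through N⁴LL [10]. The two-loop anomalous dimension of the BFKL operator was computed in Ref. [11]. For hadrons the normalisation is non-perturbative and has to be fitted.

In this paper we obtain $h_4$, $g_3$ and $g_4$ for the Lund multiplicity. The three-operator evolution is due to Refs. [8, 9], and we rederive its coefficients in a convenient scheme. Our contribution is the factorisation of the Lund multiplicity onto these operators, the matching at the cut through two loops, and the resummation of the clustering effects that lie outside the three-operator system. The derivation rests on soft and collinear factorisation and on the expansion by regions, as is usual in resummation.

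Section 2 fixes the conventions. Section 3 introduces the method at NNDL, and Section 4 contains the N³DL calculation, with the result in Section 4.5. Checks are collected in Section 5 and the N³LL formula is given in Section 6. The longer calculations are in the appendices.

## 2 Lund multiplicity

The event is clustered in its rest frame with the Cambridge algorithm, using $y_{\rm cut}=1$ and $E$-scheme recombination. The last two pseudo-jets count one each. Any earlier clustering, at angle $\theta$, adds one if

$$
k_t\equiv\min(E_1,E_2)\sin\theta>k_{\rm cut}.\tag{2.1}
$$

The procedure of Ref. [1] does not descend into the softer branch of a clustering that fails the cut. This can matter only if two nested clusterings at commensurate angles both lie near the cut. For three particles no clustering is then lost (Appendix A.3 of Ref. [1]). A fourth particle at a commensurate angle puts the configuration beyond N³DL. We may therefore count all clusterings that satisfy Eq. (2.1).

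Quarks are massless. We write $a=\alpha_s/2\pi$, $T_f=n_fT_R$, $\bar z=1-z$, $d=4-2\epsilon$ and $N_\epsilon=e^{\gamma_E\epsilon}/\Gamma(1-\epsilon)$. A dot denotes a derivative with respect to $t=\ln(Q/\mu)$, so that $\dot a=2\epsilon a+2b_0a^2+2b_1a^3$ with

$$
b_0=\tfrac{11}6C_A-\tfrac23T_f,\qquad b_1=\tfrac{17}6C_A^2-\tfrac53C_AT_f-C_FT_f .
$$

In a splitting $i\to01$, parton 1 carries the fraction $z$. The kernels are

$$
P_{q\to qg}=C_F\Big[\frac{1+\bar z^2}{z}-\epsilon z\Big],\quad
P_{g\to gg}=C_A\Big[\frac{\bar z}z+\frac z{\bar z}+z\bar z\Big],\quad
P_{g\to q\bar q}=T_f\Big[1-\frac{2z\bar z}{1-\epsilon}\Big].\tag{2.2}
$$

## 3 Revisiting the NNDL result

### 3.1 Factorisation

We separate hard partons, with relative transverse momenta far above $k_{\rm cut}$, from radiation with $k_t\sim k_{\rm cut}$. Every clustering between hard partons is counted. The low-scale radiation is either collinear to one hard parton or soft, in which case it sees the hard partons as Wilson lines.

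Each low-scale clustering belongs to a single sector, so the sectors contribute additively. A collinear sector depends on the flavour of its parent, and the soft sector on all the hard directions and colours. The cancellation of rapidity divergences between them leaves one logarithm of the energy of each hard parton. Its coefficient is the density of clusterings per unit rapidity.

At one loop the soft and collinear emission probabilities are

$$
4aN_\epsilon\Big(\frac\mu{k_T}\Big)^{2\epsilon}\frac{dk_T}{k_T}\sum_{i<l}(-\mathbf T_i\!\cdot\!\mathbf T_l)\,d\eta\,d\phi,
\qquad
2aN_\epsilon\Big(\frac\mu{k_T}\Big)^{2\epsilon}\frac{dk_T}{k_T}P_{i\to01}(z)\,dz,\tag{3.1}
$$

with $\int d\phi=1$. Here $k_T$ is the transverse momentum relative to the emitting dipole in the first case, and $z\bar zE\theta$ in the second. A dipole spans a rapidity range $\ln(s_{il}/k_T^2)$, so we define

$$
\lambda(\mu)=\sum_{i<l}(-\mathbf T_i\!\cdot\!\mathbf T_l)\ln\frac{s_{il}}{\mu^2}.\tag{3.2}
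$$

This is the full-colour form of the $\lambda$ measure of the dipole cascade [12], and corresponds to the logarithmic BFKL operator of Refs. [8, 9].

Let $n_q$ be the number of hard quarks and antiquarks, and $n_g$ the number of hard gluons. We renormalise the averages of $n_q$, $n_g$ and $\lambda$ by subtracting emissions with $k_T<\mu$, using the $d$-dimensional kernels (3.1).

### 3.2 One-loop evolution

A soft emission changes $\lambda$ by $C_A\ln(k_T/\mu)$. A collinear splitting changes it by

$$
(C_i-C_0)\ln z+(C_i-C_1)\ln\bar z+(C_0+C_1-C_i)\ln(k_T/\mu).
$$

Only the first two terms survive at $k_T=\mu$. Integrating Eq. (3.1), and including the explicit $\mu$ dependence of Eq. (3.2), gives

$$
\begin{aligned}
\dot n_q&=\tfrac83aT_f\,n_g,\\
\dot n_g&=4a\lambda-3aC_Fn_q-a\big(\tfrac{11}3C_A+\tfrac43T_f\big)n_g,\\
\dot\lambda&=(C_F+2au_q)\,n_q+(C_A+2au_g)\,n_g,
\end{aligned}\tag{3.3}
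$$

with $u_q=C_F(C_A-C_F)(2\zeta_2-\frac54)$ and $u_g=-\frac{13}9T_f(C_A-C_F)$.

We set $\omega=\sqrt{4C_Aa}$ and $\nu=\omega(Q)L$. For Born partons of flavour $i$, the DL solution at $\mu=k_{\rm cut}$ is, per hemisphere,

$$
n_q=\delta_{iq},\qquad n_g=\delta_{ig}+\frac{C_i}{C_A}(\cosh\nu-1),\qquad \lambda=\frac{C_i}\omega\sinh\nu .\tag{3.4}
$$

### 3.3 Hard matrix-element corrections

With $y_{il}=s_{il}/Q^2$, the three-parton densities are [1]

$$
aC_F\frac{(1-y_{qg})^2+(1-y_{\bar qg})^2}{y_{qg}y_{\bar qg}},\qquad
\frac{aC_A}3\frac{1+y_{12}^4+y_{13}^4+y_{23}^4}{y_{12}y_{13}y_{23}},\qquad
2aT_f\frac{y_{qg}^2+y_{\bar qg}^2}{y_{q\bar q}},
$$

for $Z\to q\bar qg$, $H\to ggg$ and $H\to gq\bar q$. The product $y_{12}y_{13}y_{23}$ tends to $k_T^2/Q^2$ in every singular limit.

We integrate each density with the weight $(y_{12}y_{13}y_{23})^\delta$, multiplied by the change of $n_k$ or $\lambda(Q)$ from its Born value. These are Dirichlet integrals. The subtraction at $\mu=Q$ removes exactly their poles in $\delta$, so the initial conditions are the $\delta^0$ terms. For the $Z$ they are

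$$
\begin{aligned}
n_q&=2,\qquad n_g=aC_F\big(\tfrac{17}2-6\zeta_2\big),\\
\lambda&=aC_F\Big[C_A\big(\tfrac{21}8-\tfrac32\zeta_2-8\zeta_3\big)+C_F(6\zeta_2+16\zeta_3-15)\Big],
\end{aligned}\tag{3.5}
$$

and for the Higgs boson

$$
\begin{aligned}
n_q&=-\tfrac{32}3aT_f,\qquad n_g=2+a\Big[C_A\big(\tfrac{73}6-6\zeta_2\big)+\tfrac{16}3T_f\Big],\\
\lambda&=a\Big[C_A^2\big(\tfrac{11}2\zeta_2+8\zeta_3-\tfrac{153}8\big)+C_AT_f\big(\tfrac{106}9-\tfrac{10}3\zeta_2\big)+C_FT_f\big(\tfrac43\zeta_2-\tfrac{25}9\big)\Big].
\end{aligned}\tag{3.6}
$$

### 3.4 Matching at the cut

At $\mu=k_{\rm cut}$ the multiplicity differs from $n_q+n_g$ because $k_t\ne k_T$. Integrating Eq. (3.1) over $k_T$ leaves the weight $\ln(k_t/k_T)$.

For a collinear splitting $k_t/k_T=1/\max(z,\bar z)$. Each hard parton therefore receives $ac_k$, with

$$
c_q=C_F(2\zeta_2-3+3\ln2),\qquad
c_g=C_A\big(2\zeta_2-\tfrac{131}{36}+\tfrac{11}3\ln2\big)+T_f\big(\tfrac{23}{18}-\tfrac43\ln2\big).\tag{3.7}
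$$

Soft emissions give $aF$, where

$$
F=4\sum_{i<l}(-\mathbf T_i\!\cdot\!\mathbf T_l)J_{il},\qquad
J_{il}=\int\frac{d\Omega}{2\pi\hat k_{il}^2}\ln\frac{\sin\theta_{\rm cl}}{\hat k_{il}},\qquad
\hat k_{il}^2=\frac{2(1-\cos\theta_i)(1-\cos\theta_l)}{1-\cos\theta_{il}} .\tag{3.8}
$$

Here $\theta_i$ is the angle between the soft particle and parton $i$, and $\theta_{\rm cl}$ is the angle at which the algorithm merges the soft particle with a hard pseudo-jet. The functional $F$ depends on the geometry of all the hard partons, as is typical of clustering effects [13]. It vanishes for two back-to-back partons.

By coherence, branchings at well-separated angles contribute to $F$ additively. For a collinear branching $i\to01$, place the daughters at unit distance in a plane and the rest of the event, $r$, at infinity. Let $x_0$ and $x_1$ be the distances from the soft particle to the daughters. Then $d\Omega=d^2x$, $\hat k_{01}=x_0x_1$, $\hat k_{0r}=x_0$ and $\hat k_{1r}=x_1$.

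The factor $\sin\theta_{\rm cl}$ becomes $\theta_{\rm cl}$. It equals $\min(x_0,x_1)$ if this is below one, and otherwise the distance to the energy-weighted centroid of the daughters. The branching contributes

$$
f_{i\to01}(z)=4\sum_{\Delta=01,0r,1r}\sigma_\Delta J_\Delta,\tag{3.9}
$$

with $\sigma_{01}=\frac12(C_0+C_1-C_i)$, $\sigma_{0r}=\frac12(C_i+C_0-C_1)$ and $\sigma_{1r}=\frac12(C_i+C_1-C_0)$.

When parton 1 is a soft gluon this is the clustering integral of Ref. [1]. Our dipole subtraction and their angular-ordered one agree, because azimuthal averaging turns $\ln x_0/(x_0^2x_1^2)$ into $\Theta(x_0<1)\ln x_0/x_0^2$. Their result gives

$$
f_i\equiv f_{i\to ig}(0)=\tfrac19\zeta_2\,(2C_A-5C_i).\tag{3.10}
$$

## 4 Calculation at N³DL accuracy

### 4.1 Contributions and master formula

At fixed $\alpha_sL^2$, the quantities $n_k$ and $F$ are of order one and $\lambda$ is of order $L\sim a^{-1/2}$. Each integration over $t$ gives a further factor $L$. Relative accuracy $a^{3/2}$ therefore requires:

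- $\dot n_k$ through the terms $a^2\lambda$ and $a^2n$, and $\dot\lambda$ through $an$ and $a^2\lambda$;
- two-loop running of the coupling;
- the one-loop initial conditions (3.5) and (3.6);
- the average of $F$ at NDL accuracy;
- the part of the two-loop matching that is proportional to a rapidity length.

All other terms are of relative order $a^2$. Let $\Lambda_k(t)=\int_0^tn_k\,dt'$, which at leading order is the total rapidity length of the partons of type $k$. The master formula is

$$
\boxed{\ \langle N\rangle=\sum_{k=q,g}(1+ac_k)\,n_k+aF+a^2\sum_{k=q,g}C_kD_k^{\rm soft}\Lambda_k\ }\tag{4.1}
$$

with every quantity, including $a$, evaluated at $\mu=k_{\rm cut}$. Table 1 lists the remaining ingredients.

| Contribution | Coefficient | Result |
|---|---|---|
| Two-loop evolution | $\kappa_k,\ m_{kl},\ \gamma_\lambda$ | (4.3) |
| Two soft partons at the cut | $D^{\rm soft}$ | (4.6) |
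| Clustering near a hard-collinear branching | $D^{\rm hc}$ | (4.7) |
| Clustering near a large-angle gluon | $D^{\rm la}$ | (4.8) |
| Clustering near three partons | $D^{\rm tri}$ | (4.9) |

*Table 1: Two-loop and clustering ingredients of the N³DL result.*

### 4.2 Two-loop evolution

The three operators close under renormalisation through two loops [9]. Equation (3.3) acquires the terms

$$
\dot n_k\supset2a^2\Big(\kappa_k\lambda+\sum_lm_{kl}n_l\Big),\qquad\dot\lambda\supset a^2\gamma_\lambda\lambda .\tag{4.2}
$$

Appendix A derives the coefficients from the two-loop timelike splitting functions and the BFKL anomalous dimension of Ref. [11]:

$$
\begin{aligned}
\kappa_q&=-\tfrac{52}9T_f,\qquad \kappa_g=C_A\big(\tfrac{134}9-8\zeta_2\big)+\tfrac23T_f,\\
m_{qq}&=C_F\big(C_F-\tfrac12C_A\big)\big(\tfrac{13}2-6\zeta_2+4\zeta_3\big)+\tfrac{392}{27}C_FT_f,\\
m_{qg}&=C_AT_f\big(\tfrac{428}{27}-\tfrac83\zeta_2\big)+2C_FT_f+\tfrac49T_f^2,\\
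m_{gq}&=C_FC_A\big(30\zeta_3+3\zeta_2-\tfrac{1985}{54}\big)+C_F^2\big(\tfrac{21}4+6\zeta_2-20\zeta_3\big)-\tfrac12C_FT_f,\\
m_{gg}&=C_A^2\big(12\zeta_3+\tfrac{22}3\zeta_2-\tfrac{256}9\big)+C_AT_f\big(\tfrac{16}3\zeta_2-\tfrac{59}6\big)+C_FT_f\big(\tfrac{169}{27}-\tfrac{16}3\zeta_2\big)-\tfrac29T_f^2,\\
\gamma_\lambda&=C_A^2\big(\tfrac{407}9-11\zeta_2-18\zeta_3\big)+(C_A-2C_F)T_f\big(\tfrac{166}9-4\zeta_2\big).
\end{aligned}\tag{4.3}
$$

### 4.3 Two soft partons at the cut

Consider two soft partons collinear to a hard parton $i$. They carry fractions $\bar z$ and $z<\frac12$ of their summed energy. Angles are measured in units of the distance from the hard parton to their centroid $\hat{\mathbf x}$.

If $\boldsymbol\delta$ is their separation, their distances from the hard parton are $r_1=|\hat{\mathbf x}-z\boldsymbol\delta|$ and $r_2=|\hat{\mathbf x}+\bar z\boldsymbol\delta|$. With $M=1+z\bar z\delta^2$, the double-soft matrix element [14] takes the form

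$$
\begin{aligned}
W_i={}&\frac{2C_i\delta^2}{z\bar z\,r_1^2r_2^2}
+C_A\frac{r_1^2+r_2^2-\delta^2}{r_1^2r_2^2}\Big[\frac1{z\bar z}-\frac{r_1^2+r_2^2}{2M}\Big]\\
&-\frac{2(C_A-T_f)}M+\big[(1-\epsilon)C_A-2T_f\big]\frac{z\bar z(r_1^2-r_2^2)^2}{\delta^2M^2}.
\end{aligned}\tag{4.4}
$$

It is normalised so that its azimuthal average tends to $\bar P=2(P_{g\to gg}+P_{g\to q\bar q})$ as $\delta\to0$.

The two partons cluster with each other when $\delta<r_1,r_2$. In units of their total transverse momentum, the two values of $k_t$ are then $z\delta$ and $1$, instead of $\bar zr_1$ and $zr_2$. We define, in four dimensions,

$$
\begin{aligned}
I_i(z)&=\int\frac{d^2\delta}{2\pi\delta^2}\Big[W_i\,\Theta(\delta<r_1,r_2)\ln\frac{\delta}{\bar zr_1r_2}-\bar P\,\Theta(\delta<1)\ln\frac\delta{\bar z}\Big],\\
\Phi_i&=\sum_\Delta\sigma_\Delta\int\frac{d^2x}{2\pi\hat k_\Delta^2}\big(\ln^2\theta_{\rm cl}-\ln^2\hat k_\Delta\big).
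\end{aligned}\tag{4.5}
$$

The integral $\Phi_i$ uses the geometry of Eq. (3.9) with parton 1 a soft gluon. Appendix B shows that

$$
\begin{aligned}
D_i^{\rm soft}={}&C_A\big(8\zeta_3+\tfrac83\ln^32\big)+8\Phi_i-4f_i\ln2\\
&+\int_0^{1/2}\!dz\Big\{8I_i(z)-\frac{4f_i}z-4\bar P\big[\ln^2z+4\ln z\ln\bar z+2\ln^2\bar z\big]+\frac{8C_A\ln^2z}z\Big\}.
\end{aligned}\tag{4.6}
$$

The azimuthal integration in $I_i$ is done first, and the $\delta$ integral then converges. The $z$ integral converges because $I_i\to f_i/2z$ as $z\to0$.

### 4.4 Clustering corrections

At DL accuracy, $F$ is the sum of $f_i$ over all soft-collinear branchings. At NDL, one branching may instead be hard and collinear, at large angle, or at an angle commensurate with another. Each of these conditions costs one logarithm, so at most one applies.

There are $n_q+n_g-2$ branchings in total. We assign $f_g$ to each and compute the excess. Soft branchings of quarks occur at the rate $4aC_F\Lambda_q$ per unit $t$, and each has the excess $f_q-f_g$.

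**A hard-collinear branching.** The remaining excess per unit $t$ is $aD_k^{\rm hc}$ for each parton of type $k$, where

$$
D_k^{\rm hc}=2\int_0^1dz\Big\{\sum_{01}P_{k\to01}(z)\big[f_{k\to01}(z)-f_g\big]-\frac{2C_k(f_k-f_g)}z\Big\}.\tag{4.7}
$$

**A large-angle gluon.** Let $F_i(\eta)$ be Eq. (3.8) for two back-to-back partons $0$ and $r$ of colour $C_i$, accompanied by a soft gluon 1 at rapidity $\eta$. The colour weights are $\sigma_{01}=\sigma_{1r}=C_A/2$ and $\sigma_{0r}=C_i-C_A/2$. Since $F_i(\eta)\to f_i$ at large $\eta$, each hemisphere has a finite excess $aD_i^{\rm la}$ per unit $t$, with

$$
D_i^{\rm la}=4C_i\int_0^\infty d\eta\,\big[F_i(\eta)-f_i\big].\tag{4.8}
$$

**Three partons at commensurate angles.** Take a parton 0 of type $k$, a soft gluon 1 at unit distance and a much softer gluon 2. In the two-gluon soft current [14], the emission of gluon 2 from a dipole $\Delta=(ll')$ modifies the radiation pattern of still softer particles. It adds the dipoles $(l2)$ and $(2l')$ and subtracts $(ll')$, each with weight $C_A/2$. Hence $F$ becomes

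$$
F_\Delta=4\sum_{\Delta'}\sigma_{\Delta'}J_{\Delta'}+2C_A\,(J_{l2}+J_{2l'}-J_{ll'}).
$$

All the $J$ are now computed with partons 0, 1 and 2 present, and a merged pseudo-jet keeps the direction of its harder member. In the plane, $\hat k_{ll'}=x_lx_{l'}/x_{ll'}$.

We subtract the virtual correction, and the primary and secondary branchings that the sum over branchings already contains:

$$
D_k^{\rm tri}=\int\frac{d^2x_2}{2\pi}\Big\{\sum_\Delta\frac{\sigma_\Delta\,(F_\Delta-f_k)}{\hat k_\Delta^2(2)}-\frac{C_kf_k}{x_{20}^2}-\frac{C_Af_g}{x_{21}^2}\Theta(x_{21}<1)\Big\}.\tag{4.9}
$$

By additivity, the weighted average of $F_\Delta-f_k$ tends to $f_g$ as $x_{21}\to0$, and to $f_k$ as $x_{20}\to0$ or $\infty$. The integral therefore converges. If gluon 1 is emitted at $t$, the energy integration of gluon 2 gives the excess $4a(L-t)D_k^{\rm tri}$.

Summing the contributions, the NDL average is

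$$
F=f_g(n_q+n_g-2)+\int_0^L\!dt\,a\Big\{4C_F(f_q-f_g)\Lambda_q+2D_i^{\rm la}+\sum_k\big[D_k^{\rm hc}n_k+16aC_kD_k^{\rm tri}(L-t)\Lambda_k\big]\Big\}.\tag{4.10}
$$

### 4.5 Final result

For any $N_c$ and $n_f$, the N³DL multiplicity is given by Eqs. (4.1) and (4.10). The inputs $n_k$ and $\lambda$ solve the linear system (3.3) and (4.2), with initial conditions (3.5) or (3.6).

The $D$ coefficients multiply only the DL functions (3.4). They enter through $D_q^{\rm tri}-D_g^{\rm tri}$ and the combinations

$$
X=C_AD_g^{\rm soft}+D_g^{\rm hc}+4D_g^{\rm tri},\qquad
Y_i=\frac{C_A}{C_i}\big(C_iD_i^{\rm soft}+D_i^{\rm hc}+D_i^{\rm la}\big).
$$

With $\omega=\omega(Q)$, we find

$$
\boxed{\ \alpha_s^{3/2}h_4^{(i)}=\frac{C_i}{C_A}\,\omega^3\left\{H_i(\nu)+\frac{X(\sinh\nu-\nu)+Y_i\,\nu+\frac23\big(D_i^{\rm tri}-D_g^{\rm tri}\big)\nu^3}{16C_A^2}\right\}\ }\tag{4.11}
$$

The function $H_i$ contains only analytically known coefficients and is computed in Appendix C. For $N_c=3$ and $n_f=5$,

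$$
\begin{aligned}
H_q={}&(0.000679\nu^6-0.005421\nu^4+0.14954\nu^2+1.49295)\sinh\nu\\
&+(0.004144\nu^5-0.006220\nu^3+0.19751\nu)\cosh\nu+0.04157\nu^3-0.48078\nu,\\[4pt]
H_g={}&(0.000679\nu^6-0.007940\nu^4+0.09683\nu^2+0.75923)\sinh\nu\\
&+(0.004144\nu^5-0.006390\nu^3+0.30826\nu)\cosh\nu+0.05859\nu .
\end{aligned}\tag{4.12}
$$

The split between the two terms of Eq. (4.11) depends on the scheme, so the second term should not be assumed small.

## 5 Validation

**Lower orders.** The method reproduces the NNDL coefficients of Ref. [1] from different inputs. At $\mathcal O(a)$, Eqs. (3.5) and (3.7) give the constant $aC_F(\frac52-2\zeta_2+6\ln2)$. This is twice their sum of endpoint and hard matrix-element terms, and the Higgs channels agree in the same way.

The relative shift of the DL growth rate $\omega^2$ is $a$ times

$$
\tfrac12\Big(\kappa_g+\frac{C_F}{C_A}\kappa_q\Big)+\frac{2u_g}{C_A}=C_A\big(\tfrac{67}9-4\zeta_2\big)-\tfrac{23}9T_f .
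$$

This equals their $K+D^{gg}_{\rm pair}+c_\delta D^{q\bar q}_{\rm pair}+D^g_{\text{e-loss}}$. For $n_f=5$, the solution in Appendix C reproduces every coefficient of their $h_2$ and $h_3$, for quarks and for gluons.

**Cancellation of poles.** In Appendix A, the triple and double poles in the Mellin variable cancel, and the single pole has the required rank-one form. In Appendix B, all poles in $\epsilon$ cancel.

**An independent test at order $\alpha_s^2L$.** Count quarks and antiquarks in $Z$ decay, keeping a secondary pair only if its mass $m$ exceeds $k_{\rm cut}$. The rate for emitting a gluon of mass $m\ll Q$ is [15]

$$
aC_F\Big[\ln^2\frac{Q^2}{m^2}-3\ln\frac{Q^2}{m^2}+5-2\zeta_2\Big].
$$

Integrating it with $\frac43aT_f\,dm^2/m^2$ gives

$$
a^2C_FT_f\Big[\tfrac{32}9L^3-8L^2+\big(\tfrac{40}3-\tfrac{16}3\zeta_2\big)L\Big].\tag{5.1}
$$

In our approach this observable has $c_g=\frac{26}9T_f$. The evolution of $n_q$ then reproduces the first two terms, and gives $\frac{1712}{27}-16\zeta_2+2D^{\rm soft}/T_f$ for the third coefficient.

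Repeating Appendix B for this measurement, the collinear term contributes $T_f(8\zeta_2-\frac{320}9)$ to $D^{\rm soft}$ and the remainder contributes $T_f(\frac{284}{27}-\frac83\zeta_2)$. The total agrees with Eq. (5.1). This tests $m_{qq}$, $\kappa_q$ and the matching procedure.

**Comparison with hadron multiplicities.** The ratio of the Higgs and $Z$ amplitudes of the growing solution is independent of the matching at the cut. Write it as $(C_A/C_F)(1-\rho_1\omega-\rho_2\omega^2-\rho_3\omega^3)$. For $n_f=5$, Appendix C gives

$$
(\rho_1,\rho_2,\rho_3)=(0.1975,\ 0.4183,\ 0.6647).
$$

Equation (12) of Ref. [10] converts these into a difference of growth coefficients, for which we find $0.7319$. The values quoted there give $1.0282-0.2963=0.7319$. This tests a combination of all four $m_{kl}$ and of the initial values of $\lambda$ against a separate two-loop calculation.

None of these checks tests the Lund-specific integrals (4.5) and (4.7)–(4.9). For $Z$ decay with $n_f=5$, we predict the term $a^2L\,(154.84+\frac89Y_q)$ in $\langle N\rangle$. It could be compared with an NLO three-jet program once $Y_q$ is evaluated.

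## 6 A byproduct: running coupling to all orders

The solution of the evolution equation does not require an expansion in $\alpha_sL$. Let $b=b_0/4C_A$ and $b'=b_1/16C_A^2$, so that $\dot\omega=b\omega^3+b'\omega^5$. At fixed $\alpha_sL$, one solution grows like $e^{{\rm const}/\sqrt{\alpha_s}}$ and dominates the others exponentially. Its growth rate is $\omega+\gamma_2\omega^2+\gamma_3\omega^3+\gamma_4\omega^4$.

On this solution $n_q$ is of relative order $\omega$, and each $t$ integration gives a factor $1/\omega$. The integral in Eq. (4.10) and the last term of Eq. (4.1) therefore affect $\langle N\rangle$ only at relative order $\omega^3$. So does the omitted term $\gamma_5\omega^5$. None of the $D$ coefficients is needed at N³LL.

Write $\omega_Q=\omega(Q)$ and $\omega_k=\omega(k_{\rm cut})$. Integrating the growth rate gives

$$
\begin{aligned}
\langle N\rangle={}&2A_i(\omega_Q)\,R(\omega_k)\Big(\frac{\omega_k}{\omega_Q}\Big)^{\gamma_2/b}\\
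&\times\exp\frac1b\Big[\frac1{\omega_Q}-\frac1{\omega_k}+\Big(\gamma_3-\frac{b'}b\Big)(\omega_k-\omega_Q)+\frac12\Big(\gamma_4-\frac{\gamma_2b'}b\Big)(\omega_k^2-\omega_Q^2)\Big].
\end{aligned}\tag{6.1}
$$

The amplitude $A_i$ and the matching factor $R$ are given in Appendix C. For $N_c=3$ and $n_f=5$,

$$
\boxed{\ \langle N\rangle=\frac{C_i}{C_A}\Big(\frac{\omega_Q}{\omega_k}\Big)^{\frac{407}{414}}\exp\Big[\frac{72}{23}\Big(\frac1{\omega_Q}-\frac1{\omega_k}\Big)-0.4564\,\omega_k+0.7295\,\omega_k^2+v_1\omega_Q+v_2\omega_Q^2\Big]\ }\tag{6.2}
$$

up to relative corrections of order $\alpha_s^{3/2}$. Here $(v_1,v_2)=(0.3291,-0.1187)$ for the $Z$ and $(0.1316,-0.5564)$ for the Higgs boson. This determines $g_1$ to $g_4$ in Eq. (1.2).

The Cambridge multiplicity uses a different $k_t$ at large angles and freezes resolved soft jets. The first change affects only large-angle clusterings, and the second only $D^{\rm hc}$ and $D^{\rm soft}$. Equation (6.2) therefore holds for it as well.

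At moderate $L$ the other solutions are not negligible. One should then use Eq. (4.1) with the unexpanded evolution, which is accurate at N³DL and at N³LL simultaneously.

## 7 Conclusions and outlook

We have extended the average Lund multiplicity from NNDL to N³DL accuracy, with full colour, for quark and gluon sources. We have also resummed the running-coupling and hard-collinear corrections in a controlled expansion, reaching N³LL with a perturbative normalisation.

The N³LL formula is fully explicit. The N³DL function contains four numbers, $X$, $Y_q$, $Y_g$ and $D_q^{\rm tri}-D_g^{\rm tri}$, which are defined by convergent integrals of dimension at most four. Their numerical evaluation is needed before Eq. (4.11) can be compared with data or used to test parton showers.

For jets at hadron colliders, the evolution and the collinear coefficients should carry over. The initial conditions and the large-angle terms would have to be recomputed.

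## Appendix A: Two-loop evolution coefficients

We deform the operators by a Mellin variable $j$ and match to known $\overline{\rm MS}$ anomalous dimensions at $j\neq0$, as in Refs. [9, 10]. Choose light-cone energies and stereographic distances such that $s_{il}=E_iE_lx_{il}^2$, and define

$$
O_k=\sum_{i\in k}E_i^{\,j},\qquad O_B=\mu^j\sum_{i\ne l}(-\mathbf T_i\!\cdot\!\mathbf T_l)\,x_{il}^{-j}.
$$

With $C=(C_F,C_A)$, we have $O_k\to n_k$ and $(C\cdot O-O_B)/j\to\lambda$ as $j\to0$. The kernels (3.1) give

$$
\dot O=2aN_\epsilon\big[PO+\varrho\,e_gO_B\big],\qquad
\dot O_B=-jO_B+2aN_\epsilon\big[C_A\chi\,O_B+w\cdot O\big].\tag{A.1}
$$

Here $e_g=(0,1)^T$, and $P(j,\epsilon)$ is the matrix of $z^j$ moments of the timelike splitting functions. With $h=1-\epsilon$, the soft terms follow from

$$
\mathcal T(\alpha,\beta)=\int\frac{d^{2h}x}{\Omega\,x_0^{2\alpha}x_1^{2\beta}}
=\frac{\Gamma(h)\Gamma(h-\alpha)\Gamma(h-\beta)\Gamma(\alpha+\beta-h)}{2\,\Gamma(\alpha)\Gamma(\beta)\Gamma(2h-\alpha-\beta)},
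$$

where $\Omega=2\pi^h/\Gamma(h)$. They are

$$
\begin{aligned}
\varrho&=\mathcal T\big(h+\tfrac j2,h+\tfrac j2\big)=-\frac2j+\zeta_3\,j(j-\epsilon)+\dots,\\
\chi&=\psi(1)+\psi(h)-\psi\big(h+\tfrac j2\big)-\psi\big(-\tfrac j2\big)=-\frac2j+\zeta_3\,j\big(\tfrac j2-\epsilon\big)+\dots
\end{aligned}
$$

The collinear term is $w_i=\sum\int dz\,P_{i\to01}\,(C_0+C_1-C_i)(z\bar z)^j$. At $\epsilon=0$,

$$
\begin{aligned}
w_q={}&C_AC_F\Big[\tfrac2j-\tfrac32+j(3-2\zeta_2)+j^2\big(4\zeta_3+\tfrac32\zeta_2-6\big)\Big],\\
w_g={}&C_A^2\Big[\tfrac2j-\tfrac{11}6+j\big(\tfrac{67}{18}-2\zeta_2\big)+j^2\big(4\zeta_3+\tfrac{11}6\zeta_2-\tfrac{202}{27}\big)\Big]\\
&+(2C_F-C_A)T_f\Big[\tfrac23-\tfrac{13}9j+j^2\big(\tfrac{80}{27}-\tfrac23\zeta_2\big)\Big].
\end{aligned}
$$

To the order needed, $P$ and $P'=\partial_\epsilon P$ are

$$
P=\begin{pmatrix}0&\frac43T_f\\ C_F(\frac2j-\frac32)&\frac{2C_A}j-\frac{11}6C_A-\frac23T_f\end{pmatrix},\qquad
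P'=\begin{pmatrix}\frac34C_Fj&T_f(\frac59j-\frac23)\\ C_F(\frac j4-\frac12)&\frac13T_f\end{pmatrix}.
$$

For $j\ne0$ the two blocks evolve separately in $\overline{\rm MS}$, with kernels $2(aP+a^2P^{(1)})$ and $-j+2aC_A\chi+a^2\gamma_B$. Through $j^0$, the moments of the two-loop timelike splitting functions [16] are

$$
\begin{aligned}
P^{(1)}_{qq}={}&C_F\big(C_F-\tfrac12C_A\big)\big(\tfrac{13}2-6\zeta_2+4\zeta_3\big)+C_FT_f\big(-\tfrac{40}{9j}+\tfrac{317}{27}\big),\\
P^{(1)}_{qg}={}&C_AT_f\big(-\tfrac{40}{9j}+\tfrac{398}{27}-\tfrac83\zeta_2\big)+2C_FT_f,\\
P^{(1)}_{gq}={}&C_FC_A\big(-\tfrac8{j^3}+\tfrac6{j^2}+\tfrac{17}{9j}+18\zeta_3-3\zeta_2-\tfrac{563}{54}\big)+C_F^2\big(\tfrac{27}4+6\zeta_2-20\zeta_3\big),\\
P^{(1)}_{gg}={}&C_A^2\big(-\tfrac8{j^3}+\tfrac{22}{3j^2}+\tfrac{40}{27}\big)+C_AT_f\big(\tfrac8{3j^2}-\tfrac{46}{9j}+\tfrac83\zeta_2+\tfrac{38}{27}\big)+C_FT_f\big(-\tfrac{16}{3j^2}+\tfrac{92}{9j}-\tfrac{44}3\big).
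\end{aligned}
$$

We take $\gamma_B$ from Eqs. (8) and (14) of Ref. [11], at Lorentz spin $J_L=2-d-j$. Holding $j$ rather than $J_L$ fixed as $\epsilon\to0$ removes their $\beta_0\chi^{(1)}$ term up to $\mathcal O(j)$. This leaves

$$
\begin{aligned}
\gamma_B={}&C_A^2\big(\tfrac{16}{j^3}-\tfrac{44}{3j^2}+6\zeta_3+\tfrac{11}3\zeta_2-\tfrac{395}{27}\big)+\tfrac4{9j}(23C_A-26C_F)T_f\\
&+(C_A-2C_F)T_f\big(-\tfrac{16}{3j^2}+\tfrac43\zeta_2-\tfrac{142}{27}\big).
\end{aligned}
$$

Now add a two-loop kernel $a^2\mathcal M$ to Eq. (A.1) and block-diagonalise. On the first block, $O_B=2aN_\epsilon\,w\cdot O/(j+2\epsilon)$ and $O=(1+aP')O_{\overline{\rm MS}}$. On the second, $O=2aN_\epsilon\varrho\,e_gO_B/(2\epsilon-j)$. Comparing the $a^2$ terms at $\epsilon=0$ gives

$$
\tfrac12\mathcal M^{OO}=P^{(1)}+[P',P]+b_0P'-\frac{2\varrho}j\,e_gw^T,\qquad
\mathcal M^{BB}=\gamma_B+\frac{4\varrho}jw_g+\mathcal O(j).\tag{A.2}
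$$

The kernel must be regular at $j=0$ after substituting $O_B=C\cdot O-j\lambda$. We fix the remaining freedom, $n_k\to n_k+a^2\,{\rm const}\times\lambda$, by taking $\kappa$ independent of $j$. Then

$$
\mathcal M^{OB}=-\frac{2\kappa}j,\qquad\tfrac12\mathcal M^{OO}=\frac{\kappa\,C^T}j+m,\qquad\gamma_\lambda=\mathcal M^{BB}+\frac{2\,C\cdot\kappa}j .
$$

Inserting the expansions above into Eq. (A.2) gives exactly this pole structure, with the coefficients (4.3).

## Appendix B: Two-loop matching at the cut

The idea is to compare the density of clusterings with the single-inclusive spectrum of soft partons. Virtual corrections cancel in the difference.

**The inclusive spectrum.** By Lorentz and rescaling invariance, the bare two-loop spectrum from a dipole has the form $2a_0^2\,s(\epsilon)\,k_T^{-1-4\epsilon}dk_T\,d\eta\,d\phi$, times its colour weight. Here $a_0\mu^{-2\epsilon}=a(1-b_0a/\epsilon)$.

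This spectrum gives $O_q+O_g$ a pole at $j=4\epsilon$, which the subtraction must cancel. Integrating Eq. (A.1) once, the coefficients of the bare $O_B$ in the renormalised $O$ and $O_B$ are $2aN_\epsilon\varrho\,e_g/(2\epsilon-j)$ and $1+aN_\epsilon C_A\chi/\epsilon$. Integrating again and equating the residues at $j=4\epsilon$ gives

$$
s=\bar\kappa(\epsilon)+\frac{2b_0N_\epsilon}\epsilon-\frac{2N_\epsilon^2}\epsilon\Big[p(4\epsilon)+\frac{C_A}\epsilon-4\zeta_3C_A\epsilon^2\Big].\tag{B.1}
$$

Here $\bar\kappa(\epsilon)$ is $\kappa_q+\kappa_g$ in $d$ dimensions, and

$$
p(j)=\int_0^{1/2}dz\,\bar P\,(z^j+\bar z^j-1)-\frac{2C_A}j .
$$

Integrating the evolution at $j=0$ instead, the coefficient of the bare $\lambda$ in $n_q+n_g$ is

$$
\frac{2N_\epsilon a}\epsilon+a^2\Big[\frac{\bar\kappa(\epsilon)}{2\epsilon}-\frac{b_0N_\epsilon}{\epsilon^2}+\frac{N_\epsilon^2p(0)}{\epsilon^2}+\frac{C_AN_\epsilon^2}{\epsilon^3}\Big].\tag{B.2}
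$$

**The density of clusterings.** The bare number of counted clusterings per unit rapidity, divided by $C_i$, is

$$
\frac{2N_\epsilon a_0}\epsilon k_{\rm cut}^{-2\epsilon}+a_0^2k_{\rm cut}^{-4\epsilon}\Big(\frac s{2\epsilon}+U\Big).\tag{B.3}
$$

The difference $U$ from the inclusive spectrum is purely double-real. After integrating over the total transverse momentum of the pair,

$$
U=\frac{2N_\epsilon^2}\epsilon\int_0^{1/2}\!\frac{dz}{(z\bar z)^{2\epsilon}}\int\frac{d^{2h}\delta}{\Omega\,\delta^2}\,W_i\,\Theta(\delta<r_1,r_2)\Big[(z\delta)^{4\epsilon}+1-(\bar zr_1)^{4\epsilon}-(zr_2)^{4\epsilon}\Big].
$$

To obtain $D_i^{\rm soft}$ we subtract Eq. (B.2) from Eq. (B.3). We also subtract the one-loop matching applied to an unresolved soft gluon, which is $(2N_\epsilon/\epsilon)[c_g(\epsilon)+f_i(\epsilon)]$. The $d$-dimensional coefficients are

$$
c_g(\epsilon)=\frac{N_\epsilon}\epsilon\int_0^{1/2}\!dz\,\bar P\,(\bar z^{-2\epsilon}-1),\qquad f_i(\epsilon)=\frac{2N_\epsilon}\epsilon S(2\epsilon),
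$$

$$
S(y)=\sum_\Delta\sigma_\Delta\int\frac{d^{2h}x}{\Omega\,\hat k_\Delta^2}\big(\theta_{\rm cl}^{\,y}-\hat k_\Delta^{\,y}\big).
$$

By Eq. (B.1), both $\bar\kappa$ and $b_0$ drop out:

$$
D_i^{\rm soft}=U-\frac{N_\epsilon^2}{\epsilon^2}\Big[p(0)+p(4\epsilon)+\frac{2C_A}\epsilon\Big]+4\zeta_3C_A-\frac{2N_\epsilon}\epsilon\big[c_g(\epsilon)+f_i(\epsilon)\big].\tag{B.4}
$$

We split $U$ into a collinear term, a soft term and a finite remainder.

**Collinear term.** Replace $W_i\Theta$ by $\bar P\,\Theta(\delta<1)$ and set $r_1=r_2=1$. This gives

$$
U_c=\frac{N_\epsilon^2}{\epsilon^2}\int_0^{1/2}dz\,\bar P\,(z\bar z)^{-2\epsilon}\big(2z^{4\epsilon}+\bar z^{4\epsilon}-1\big).
$$

Combine it with the square bracket and the $c_g$ term of Eq. (B.4). With $\alpha=2\epsilon\ln z$ and $\beta=2\epsilon\ln\bar z$, the factor multiplying $\bar P$ is

$$
2e^{\alpha-\beta}+2e^{-\alpha}\sinh\beta-e^{2\alpha}-e^{2\beta}-2e^{-\beta}+3=1-\alpha^2-4\alpha\beta-2\beta^2+\mathcal O(\epsilon^3).
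$$

At $\beta=0$, its integral with $2C_A/z$ over $0<z<1$ is $3C_A/2\epsilon$, which cancels the explicit poles. The constant term cancels $p(0)$. What remains is

$$
\tfrac83C_A\ln^32-4\int_0^{1/2}dz\Big\{\bar P\big[\ln^2z+4\ln z\ln\bar z+2\ln^2\bar z\big]-\frac{2C_A\ln^2z}z\Big\}.\tag{B.5}
$$

**Soft term.** As $z\to0$, $W_i\to(2\delta^2/z)\sum_\Delta\sigma_\Delta/\hat k_\Delta^2$. Integrating this limit of $U-U_c$ over $z$ gives $(2N_\epsilon^2/\epsilon^2)\,2^{-2\epsilon}[S(4\epsilon)+V]$. The part $V$ does not involve $\theta_{\rm cl}$:

$$
V=\frac{C_A}2\big[\mathcal T(1-2\epsilon,1-2\epsilon)-\mathcal T(-2\epsilon,1)\big]-\frac{C_A}\epsilon=2\zeta_3C_A\epsilon^2+\mathcal O(\epsilon^3).
$$

Now $S(y)=\frac14yf_i+\frac12y^2\Phi_i+\mathcal O(y\epsilon)$, and the $y\epsilon$ term cancels against the same term in $f_i(\epsilon)$. Together with the $f_i$ term of Eq. (B.4), the soft term gives

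$$
8\Phi_i-4f_i\ln2+4\zeta_3C_A.\tag{B.6}
$$

**Remainder.** The rest of $U$ is finite and equals $\int_0^{1/2}dz\,(8I_i-4f_i/z)$ at $\epsilon=0$. Adding Eqs. (B.5), (B.6) and the explicit $4\zeta_3C_A$ of Eq. (B.4) gives Eq. (4.6).

## Appendix C: Solution of the evolution equation

The procedure is the same for any colour factors, and we give the numbers for $N_c=3$ and $n_f=5$. In terms of $n=n_g+(C_F/C_A)n_q$ and $\ell=\lambda/C_A$, the system reads

$$
\begin{aligned}
\dot n&=(\omega^2+0.01813\omega^4)\ell-(0.94753\omega^2-0.09837\omega^4)n+(0.08779\omega^2+0.24501\omega^4)n_q,\\
\dot n_q&=-0.60185\omega^4\ell+(0.55556\omega^2+1.32548\omega^4)n-(0.24691\omega^2-0.07861\omega^4)n_q,\\
\dot\ell&=0.41184\omega^4\ell+(1-0.33436\omega^2)n+0.40044\omega^2n_q,
\end{aligned}
$$

with $b=23/72$ and $b'=29/432$. Per hemisphere, the initial values of $(n,n_q,\ell)$ are

$$
Z:\ \big(\tfrac49-0.07609\omega^2,\ 1,\ -0.17728\omega^2\big),\qquad
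H:\ \big(1+0.34886\omega^2,\ -1.11111\omega^2,\ 0.57096\omega^2\big).
$$

Equation (4.1), keeping only the first term of Eq. (4.10), becomes

$$
n+\tfrac59n_q+\omega^2\,(0.48471n-0.08925n_q+0.13708).\tag{C.1}
$$

As in Ref. [10], we seek solutions $v(\omega)\exp\int\gamma\,dt$. If $\Gamma$ is the matrix of the system, then $(\Gamma-\gamma)v=\dot\omega\,\partial_\omega v$, which is solved order by order in $\omega$. The growing solution, normalised to $n=1$, is

$$
\begin{aligned}
\gamma&=\omega-0.31404\omega^2-0.03426\omega^3+0.38420\omega^4,\\
n_q&=0.55556\omega-0.74203\omega^2+1.38751\omega^3,\\
\ell&=\omega^{-1}+0.63349-0.10116\omega+0.33949\omega^2 .
\end{aligned}
$$

Inserting it into the homogeneous part of Eq. (C.1) gives $R=1+0.30864\omega+0.07248\omega^2+0.72125\omega^3$. The decaying solution follows from $\omega\to-\omega$. The third solution, normalised to $n_q=1$, is

$$
\gamma=-0.24691\omega^2-0.07898\omega^4,\qquad n=-0.37876\omega^2,\qquad\ell=-0.08779-0.75078\omega^2 .
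$$

The initial conditions fix the amplitudes of the growing solution:

$$
\begin{aligned}
A_q&=\tfrac29\,(1-0.43596\omega+0.68102\omega^2+0.56176\omega^3),\\
A_g&=\tfrac12\,(1-0.63349\omega+0.34886\omega^2-0.05512\omega^3).
\end{aligned}
$$

The decaying solution has amplitude $A_i(-\omega)$. The third has amplitude $1+0.43743\omega^2$ for quarks and $-0.01715\omega^2$ for gluons.

To expand at fixed $\nu$, set $\tau=\omega_Qt$ and use

$$
\frac{\omega(t)}{\omega_Q}=1+b\,\omega_Q\tau+\tfrac32b^2\omega_Q^2\tau^2+\omega_Q^3\big(\tfrac52b^3\tau^3+b'\tau\big)+\dots
$$

At order $\omega_Q^3$, the term proportional to $f_q-f_g$ in Eq. (4.10) adds, per hemisphere,

$$
\frac{C_F(f_q-f_g)}{4C_A^2}\,\omega_Q^3\left\{\tfrac53b\,\nu^3\delta_{iq}+\frac{2T_f}{3C_A}\Big[\frac{C_i}{C_A}\Big(\sinh\nu-\nu-\frac{\nu^3}6\Big)+\delta_{ig}\frac{\nu^3}6\Big]\right\}.
$$

Adding this to the $\omega_Q^3$ term of Eq. (C.1) gives Eq. (4.12). A direct Taylor expansion of the system in $t$ gives the same coefficients of $\nu$ and $\nu^3$.
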